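\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title{Mirror symmetry for real and cyclic Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
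We prove that topological mirror symmetry between $\mathrm{SL}_n$ and $\mathrm{PGL}_n$ Higgs bundles of coprime degree passes to the loci fixed by a root of unity. For the root $-1$ this gives a mirror symmetry for the unitary groups of all signatures taken together, and shows that the total Hodge numbers of their moduli spaces do not depend on the degree.
\end{abstract}

\maketitle

\section*{Introduction}

On a curve of genus $g\geq2$, the moduli space of $\mathrm{SL}_n$-Higgs bundles of degree prime to $n$ has Hodge numbers that do not depend on the degree, and they equal the twisted stringy Hodge numbers of the $\mathrm{PGL}_n$ space. This was conjectured by Hausel and Thaddeus \cite{HT} and proved by Groechenig, Wyss and Ziegler \cite{GWZ1}. The real groups $\mathrm{SU}(s,t)$ are less well understood. Their moduli spaces make up the fixed locus of the involution that changes the sign of the Higgs field. More generally, cyclic Higgs bundles are the points fixed by a root of unity \cite{GR}. The Betti numbers of the real loci were computed in ranks two and three \cite{Hi1,Go}, and in higher rank one has recursions for their Morse strata \cite{GH}. For an individual component they do depend on the degree \cite{HN}.

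This article settles the question of whether mirror symmetry and independence of the degree survive on these loci, in every rank and coprime degree. I know of no earlier statement, even a conjectural one, so finding the right formulation is part of the problem. The first three sections prove a mirror identity for a root of unity of any order (Proposition \ref{main}). The last section treats the root $-1$ and shows that:
\begin{itemize}
\item the union of the $\mathrm{SU}(s,t)$ moduli spaces with $s+t=n$ and total degree $d$ has the twisted stringy Hodge numbers of the fixed locus in the $\mathrm{PGL}_n$ orbifold;
\item the Hodge numbers of this union do not depend on $d$, and the same holds for $\mathrm U(s,t)$;
\item for odd $n$ with least prime factor $\ell$, the $n$-torsion of the Jacobian acts trivially on the cohomology of each of these spaces in degrees less than $n^2(g-1)(1-1/\ell)$.
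\end{itemize}
The proof uses $p$-adic integration, as in \cite{GWZ1}. The new point is that the number of points of the fixed locus is the volume of an open subset of the \emph{whole} moduli space, namely the part lying above a suitable polydisc in the Hitchin base. This makes the duality of the ordinary Hitchin fibres available.

\section{Higgs bundles on a curve}

\subsection{Notation and definitions}

Let $C$ be a smooth connected projective complex curve of genus $g\geq2$, with canonical bundle $K$ and Jacobian $J$. Fix a point $x_0\in C$, a square root $K^{1/2}$ and an integer $n\geq2$. Put $N=(n^2-1)(g-1)$. The letters $d$ and $e$ denote integers prime to $n$.

Let $M_d$ be the moduli space of stable Higgs bundles $(V,\theta)$ of rank $n$ with $\det V\cong\cO(dx_0)$ and $\tr\theta=0$. It is a smooth connected quasi-projective variety of dimension $2N$, with a symplectic form $\omega$. We put $\Omega=\omega^N$. The group $\C^*$ acts by scaling $\theta$, and $\Gamma=J[n]$ acts by tensor product. These actions commute, $\Gamma$ preserves $\omega$, and $\lambda^*\omega=\lambda\omega$ for $\lambda\in\C^*$. The Hitchin map
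$$
h\colon M_d\longrightarrow A=\bigoplus_{i=2}^nH^0(C,K^i)
$$
is proper and $\Gamma$-invariant. It is $\C^*$-equivariant when $H^0(C,K^i)$ is given the weight $i$. For these facts see \cite{Hi2,Ni,HT}.

We write $\Gamma$ additively. We denote its Weil pairing by $\langle\ ,\ \rangle$, and the orthogonal of $\gamma\in\Gamma$ by $\gamma^\perp$. If $\Gamma$ acts on a variety $Y$ and $\chi$ is a character, let $H^k_c(Y)_\chi$ be the subspace of $H^k_c(Y,\C)$ on which every $\delta^*$ acts by $\chi(\delta)$. Put
$$
E(Y)_\chi=\sum_{i,j,k}(-1)^k\,h^{i,j}\bigl(H^k_c(Y)_\chi\bigr)\,u^iv^j,
\qquad E(Y)=\sum_\chi E(Y)_\chi .
$$

\subsection{Fixed loci}

Fix an integer $r\geq1$ and put $\zeta=\exp(2\pi i/r)$. For $\gamma\in\Gamma$, let $\zeta\gamma$ be the automorphism $(V,\theta)\mapsto(V\otimes\gamma,\zeta\theta)$. Its fixed locus $M_d^{\zeta\gamma}$ is smooth and stable under $\C^*\times\Gamma$. For $\gamma=0$ it is the space $M_d^\zeta$ of cyclic Higgs bundles. On the $\mathrm{PGL}_n$ side, the fixed locus of $\zeta$ in the orbifold $[M_e/\Gamma]$ is $\coprod_\gamma[M_e^{\zeta\gamma}/\Gamma]$. For $r=1$ this is the inertia stack.

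\begin{definition}
Let $y\in M_d^{\zeta\gamma}$. Write the eigenvalues of $\zeta\gamma$ on $T_yM_d$ as $\exp(2\pi i\alpha_j)$, with $0<\alpha_j\leq1$ for $j=1,\ldots,2N$. The \emph{shift} at $y$ is
$$
f(y)=\tfrac12\,\#\{j\mid \alpha_j<1/r\}.
$$
We denote by $M_d^{\zeta\gamma}(f)$ the open and closed $\Gamma$-stable subset where the shift equals $f$.
\end{definition}

\begin{lemma}\label{weights}
The shift is an integer, it vanishes if $\gamma=0$, and
$$
\sum_j\alpha_j=N\Bigl(1+\frac1r\Bigr)-f(y).
$$
\end{lemma}

\begin{proof}
Since $\zeta\gamma$ multiplies $\omega$ by $\zeta$, the form $\omega$ puts the eigenspaces for $\mu$ and $\zeta/\mu$ in duality. So there is a symplectic basis of eigenvectors, and the $\alpha_j$ form $N$ pairs $(\alpha,\alpha')$ with $\alpha+\alpha'\equiv1/r$ modulo $\Z$. The sum $\alpha+\alpha'$ is $1/r$ or $1+1/r$. In the first case both terms are less than $1/r$, and in the second case neither is. Hence $f(y)$ is the number of pairs of the first kind, which gives the formula. If $\gamma=0$, every $\alpha_j$ is a positive multiple of $1/r$.
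\end{proof}

Let $Y=M_d^{\zeta\gamma}(f)$. Since $h$ is proper and the weights on $A$ are positive, $Y^{\C^*}$ is projective and every orbit has a limit as $\lambda\to0$. Let $Y_j$ be the part of $Y^{\C^*}$ where $TY$ has exactly $j$ positive weights. By Bia\l ynicki-Birula \cite{BB}, $Y$ has a $\Gamma$-stable filtration by closed subsets whose strata are affine space bundles over unions of components of $Y^{\C^*}$, of rank $j$ over $Y_j$. It follows that $H^k_c(Y)$ is pure of weight $k$, and that
\begin{equation}\label{bb}
E(Y)_\chi=\sum_j(uv)^jE(Y_j)_\chi .
\end{equation}
Thus $E(Y)_\chi$ determines the Hodge numbers of each $H^k_c(Y)_\chi$.

\section{The Hitchin fibration over a $p$-adic field}

\subsection{Reminders on spectral curves}\label{spectral}

Let $A^\circ\subset A$ be the dense open set where the spectral curve $\pi\colon C_a\to C$ is smooth. Its genus is $\tilde g=n^2(g-1)+1$, and $\pi_*\cO=\bigoplus_{i=0}^{n-1}K^{-i}$. We use the following standard facts, which hold in families over $A^\circ$.

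\smallskip\noindent
(a) The kernel $P_a$ of $\Nm\colon\Pic(C_a)\to\Pic(C)$ is an abelian variety, and $\pi^*$ is injective on $J$. The principal polarization of the Jacobian of $C_a$ restricts to a polarization $\rho\colon P_a\to\hat P_a$ with kernel $\pi^*\Gamma$. We identify this kernel with $\Gamma$ (\cite{BNR}, \cite[\S2]{HT}).

\smallskip\noindent
(b) The map $L\mapsto\pi_*L$ identifies the fibre of $\Nm$ above $\cO(dx_0)\otimes K^{n(n-1)/2}$ with $h^{-1}(a)\subset M_d$. This is a torsor under $P_a$, on which $\Gamma$ acts by translation \cite{BNR}.

\smallskip\noindent
(c) The fibres of $h$ over $A^\circ$ are Lagrangian, and the isomorphism $T_a^*A\cong\Lie P_a$ given by Hamiltonian vector fields does not depend on $d$. Indeed, for $\beta\in H^1(C,K^{1-i})$, the field of the function $\beta\cdot\tr\theta^i$ is a universal multiple of the trace-free part of $\pi^*\beta\cdot z^{i-1}\in H^1(C_a,\cO)$, where $z$ is the tautological section of $\pi^*K$ \cite{Hi2}. Hence, for a fixed constant volume form $da$ on $A$, we have
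$$
\Omega=h^*(da)\wedge\eta
$$
over $A^\circ$, where $\eta$ comes from an invariant relative volume form on the family $(P_a)$ that is the same for all $d$.

\smallskip\noindent
(d) Let $\Theta\subset\Pic^{\tilde g-1}(C_a)$ be the theta divisor, and define
$$
j_0\colon J\to\Pic^{\tilde g-1}(C_a),\qquad j_0(L)=\pi^*(L\otimes K^{n/2}).
$$
Since $\cO(\Theta)$ is the inverse determinant of cohomology, $j_0^*\cO(\Theta)$ is the line bundle $\cN$ on $J$ with fibres
$$
\bigotimes_{i=0}^{n-1}\det R\Gamma(C,L\otimes K^{n/2-i})^{-1}.
$$
In particular it does not depend on $a$, and its class is $n$ times the principal polarization. The translation by $\gamma\in\Gamma$ therefore lifts to an automorphism $\tilde\gamma$ of $\cN$, which we rescale so that $\tilde\gamma^n=1$. The commutator of $\tilde\delta$ and $\tilde\gamma$ is $\langle\delta,\gamma\rangle^{\pm1}$ \cite[\S23]{Mu}.

\subsection{Twisted forms}

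Fix $d$ and $e$. Put $m=nr$ and $\xi=\exp(2\pi i/m)$, so that $\zeta=\xi^n$. Choose a finitely generated subring $R\subset\C$, smooth over $\Z$ and containing $\xi$ and $1/m$, over which all the objects above are defined. We take $R$ large enough that their stated properties hold over $R$. In particular $\Gamma$ is constant, $M_d$ and $M_e$ are smooth with geometrically connected fibres, $\Omega$ vanishes nowhere, $h$ is proper, $A^\circ$ meets every fibre, and (a)--(d) hold. We keep the same notation for these models.

Let $R\to k$ be a homomorphism to a finite field of characteristic $p$ and cardinality $q$. By smoothness it lifts to the ring $\cO=W(k)$ of Witt vectors. Let $F$ be the fraction field of $\cO$, with $|p|=q^{-1}$. Let $F'$ be obtained by adjoining a root $\varpi$ of $\varpi^m=p$ to the unramified extension of $F$ of degree $m$, and let $\cO'$ be its ring of integers. Then
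$$
G=\Gal(F'/F)=\langle\varphi\rangle\times\langle\iota\rangle\cong(\Z/m)^2 .
$$
Here $\varphi$ is the Frobenius element fixing $\varpi$, and $\iota$ is the element of inertia with $\iota\varpi=\xi\varpi$. Every abelian extension of $F$ of exponent dividing $n$ lies in $F'$. So evaluation at $(\varphi,\iota)$ gives $H^1(F,\Gamma)=\Hom(G,\Gamma)=\Gamma^2$.

For $\tau=(\delta,\gamma)\in\Gamma^2$, let $M_d^\tau$ be the corresponding twisted form of $M_d$ over $F$. Thus
$$
M_d^\tau(F)=\{x\in M_d(F')\mid \varphi x=\delta x,\ \iota x=\gamma x\}.
$$
Both $h$ and $\Omega$ are $\Gamma$-invariant, so they descend to $M_d^\tau$. We give $M_d^\tau(F)$ the measure $|\Omega|$.

\subsection{The volume above a polydisc}

Put $\lambda=\varpi^n$, so that $\lambda^r=p$, $\varphi\lambda=\lambda$ and $\iota\lambda=\zeta\lambda$. Consider the polydisc
$$
B=\{a\in A(F)\mid\lambda\cdot a\in A(\cO')\}
=\bigoplus_{i=2}^np^{-\lfloor i/r\rfloor}H^0(C_\cO,K^i).
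$$
Let $\vol_d(\tau)$ be the volume of $\{x\in M_d^\tau(F)\mid h(x)\in B\}$.

The computation of a residue disc in the next proof is the one used for the McKay correspondence by Denef and Loeser \cite{DL}, and for orbifolds in \cite{GWZ1}. We apply it to an automorphism that does not preserve $\omega$.

\begin{proposition}\label{volume}
For every $(\delta,\gamma)\in\Gamma^2$,
$$
\vol_d(\delta,\gamma)=q^{-N}\sum_{\substack{\bar y\in M_d^{\zeta\gamma}(\bar k)\\ \varphi\bar y=\delta\bar y}}q^{f(\bar y)} .
$$
In particular $\vol_d(0,0)=q^{-N}\,\#M_d^\zeta(k)$.
\end{proposition}

\begin{proof}
For $x\in M_d(F')$ put $y=\lambda\cdot x$. Then $x\in M_d^\tau(F)$ if and only if
$$
\varphi y=\delta y\quad\text{and}\quad\iota y=\zeta\gamma\,y .
$$
Since $h$ is proper, $h(x)\in B$ if and only if $y\in M_d(\cO')$. As $\iota$ acts trivially on the residue field, the reduction $\bar y$ of such a point is one of the points in the sum. All the points in the sum are defined over the residue field of $F'$, because $m\delta=0$. It remains to show that the set of $x$ with a given $\bar y$ has volume $q^{f(\bar y)-N}$.

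Let $M'$ be the unramified twist of $M_d$ over $\cO$ on whose points Frobenius acts by $\delta^{-1}\varphi$. It is smooth, and both $\zeta\gamma$ and $\Omega$ descend to it. The condition $\varphi y=\delta y$ says that $y\in M'(\cO[\varpi])$, and $\bar y$ is a point of $M'(k)$ fixed by $\zeta\gamma$.

The order of $\zeta\gamma$ divides $m$, which is invertible in $\cO$. So its fixed scheme is smooth, and $\bar y$ lifts to a fixed section. By averaging, we find formal coordinates $z_1,\ldots,z_{2N}$ along this section such that
$$
z_j\circ\zeta\gamma=\xi^{c_j}z_j,\qquad 1\leq c_j\leq m .
$$
Here $c_j=m\alpha_j$. The points $y$ reducing to $\bar y$ correspond to the vectors $(z_j)\in(\varpi\cO[\varpi])^{2N}$. The equation $\iota y=\zeta\gamma\,y$ becomes $\iota z_j=\xi^{c_j}z_j$. Its solutions are $z_j=\varpi^{c_j}w_j$ with $w_j\in\cO$. So $w\in\cO^{2N}$ is an $F$-analytic chart on the set under consideration.

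In the variable $y$, the form $\Omega$ is a unit times $dz_1\wedge\cdots\wedge dz_{2N}$. Moreover $\lambda^*\Omega=\lambda^N\Omega$. In the variable $x$ we therefore have
$$
|\Omega|=\bigl|\lambda^{-N}\varpi^{\sum c_j}\bigr|\,|dw|
=q^{N/r-\sum\alpha_j}\,|dw| .
$$
By Lemma \ref{weights} the exponent is $f(\bar y)-N$.
\end{proof}

\subsection{Twisted fibres with a rational point}

Let $a\in A^\circ(F)$. Let $S_d(a)\subset\Gamma^2$ be the set of $\tau$ such that $M_d^\tau(F)$ has a point above $a$. Consider the map
$$
\kappa\colon\Gamma^2=H^1(F,\Gamma)\longrightarrow H^1(F,P_a),
$$
and let $\Lambda$ be its kernel.

The use of Tate duality on Hitchin fibres is due to \cite{GWZ1}, and twisted forms are used in a similar way in \cite{GWZ2}. The third assertion below is a case of the isotropy of Kummer images for the quadratic form of a theta group, for which see Poonen and Rains \cite{PR}. We prove it directly, because for even $n$ we need the exact form and not only its polarization.

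\begin{lemma}\label{fibre}\text{}
\begin{enumerate}
\item Either $S_d(a)$ and $S_e(a)$ are both empty, or there is $\tau_0\in\Gamma^2$ such that $S_d(a)=d\tau_0+\Lambda$ and $S_e(a)=e\tau_0+\Lambda$.
\item We have $|\Lambda|=|\Gamma|$.
\item If $(\delta,\gamma)\in\Lambda$, then $\langle\delta,\gamma\rangle=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\partial\colon\Pic(C)(F)\to H^1(F,P_a)$ be the connecting map of $\Nm$, and put $\beta=\partial\,\cO(x_0)$. The bundles $\cO(nx_0)$ and $K^{n(n-1)/2}$ are the norms of $\pi^*\cO(x_0)$ and $\pi^*K^{(n-1)/2}$. So $n\beta=0$, and by (b) the fibre of $M_d$ above $a$ has class $d\beta$.

By definition, $\tau\in S_d(a)$ means that this fibre has a point $x$ whose cocycle $\sigma\mapsto\sigma x-x$ is $\tau$. Hence $S_d(a)=\kappa^{-1}(d\beta)$. If $\beta=\kappa(\tau_0)$ for some $\tau_0$, we get the second alternative. Otherwise neither $d\beta$ nor $e\beta$ is in the image of $\kappa$, since $d$ and $e$ are invertible modulo $n$.

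(2) There is an exact sequence
$$
0\to\hat P_a(F)/\rho P_a(F)\to H^1(F,\Gamma)\xrightarrow{\ \kappa\ }H^1(F,P_a)[\rho]\to0 .
$$
By Tate duality \cite[I, Corollary 3.4]{Mi}, $H^1(F,P)$ is functorially dual to $\hat P(F)$ for every abelian variety $P$ over $F$. A polarization is its own dual, so the two outer groups are dual to each other. Thus $|\Lambda|^2=|\Gamma|^2$.

(3) Put $\tau=(\delta,\gamma)$. There is $x\in P_a(F')$ with $\sigma x=x+\tau(\sigma)$ for all $\sigma\in G$. Let
$$
j=j_0+x\colon J_{F'}\to\Pic^{\tilde g-1}(C_a)_{F'} .
$$
The dual of $\pi^*$ is $\Nm$, and $\Nm x=0$. So translation by $x$ does not change the pullback of $\cO(\Theta)$, and $j^*\cO(\Theta)\cong\cN_{F'}$ by (d).

The map $j$ is $G$-equivariant when $\sigma$ acts on $J_{F'}$ by $L\mapsto\sigma L+\tau(\sigma)$. Since $\Theta$ is defined over $F$, this twisted action lifts to $\cN_{F'}$. Two lifts of the same automorphism differ by a scalar. So $\varphi$ and $\iota$ act on $\cN_{F'}$ by
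$$
\Phi=b\,\tilde\delta\,\varphi,\qquad I=c\,\tilde\gamma\,\iota,
$$
for some $b,c\in F'^*$. Here $\tilde\delta$ and $\tilde\gamma$ are defined over $F$.

The relations $\Phi^m=I^m=1$ give $\prod_{i=0}^{m-1}\varphi^i(b)=\prod_{i=0}^{m-1}\iota^i(c)=1$. Hence $b$ and $c$ are units. Moreover the residue of $c$ is an $m$-th root of unity, so it lies in $k$. The relation $\Phi I=I\Phi$ gives
$$
\langle\delta,\gamma\rangle^{\pm1}=\frac{\iota(b)}{b}\cdot\frac{c}{\varphi(c)} .
$$
Both factors are congruent to $1$ modulo $\varpi$. The left side is a root of unity of order prime to $p$, so it equals $1$.
\end{proof}

\begin{proposition}\label{fourier}
Let $\gamma\in\Gamma$, and let $\chi$ be a character of $\Gamma$ with kernel $\gamma^\perp$. Then
$$
\sum_{\delta\in\Gamma}\chi^e(\delta)\vol_d(\delta,0)
=\sum_{\delta\in\Gamma}\chi^d(\delta)\vol_e(\delta,\gamma).
$$
\end{proposition}

\begin{proof}
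For $a\in A^\circ(F)$, let $w(a)$ be the volume of $P_a(F)$ for $|\eta|$. A twisted fibre with a rational point is isomorphic to $P_a$, and the preimage of $A\setminus A^\circ$ has measure zero. So (c) and Fubini's theorem give
$$
\vol_d(\tau)=\int_{B\cap A^\circ(F)}\mathbf 1_{S_d(a)}(\tau)\,w(a)\,|da|,
$$
and likewise for $e$, with the same function $w$. It is therefore enough to prove, for each $a$, that
\begin{equation}\label{sums}
\sum_{(\delta,0)\in S_d(a)}\chi^e(\delta)=\sum_{(\delta,\gamma)\in S_e(a)}\chi^d(\delta),
\end{equation}
both sums being over $\delta$. We may assume that we are in the second case of Lemma \ref{fibre}(1), with $\tau_0=(\delta_0,\gamma_0)$.

Let $\Lambda_0=\{\delta\mid(\delta,0)\in\Lambda\}$, and let $\Lambda_1$ be the projection of $\Lambda$ to the second factor. If $\delta\in\Lambda_0$ and $(\delta',\gamma')\in\Lambda$, then Lemma \ref{fibre}(3) applies to $(\delta',\gamma')$ and to $(\delta+\delta',\gamma')$, and gives $\langle\delta,\gamma'\rangle=1$. Also $|\Lambda_0||\Lambda_1|=|\Gamma|$ by Lemma \ref{fibre}(2). Hence $\Lambda_1=\Lambda_0^\perp$.

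Each sum in (\ref{sums}) is empty or runs over a coset of $\Lambda_0$. If $\gamma\notin\Lambda_1$, then $\chi^d$ and $\chi^e$ are nontrivial on $\Lambda_0$, and both sums vanish.

Suppose now that $(\delta_1,\gamma)\in\Lambda$ for some $\delta_1$. If $\gamma_0\notin\Lambda_1$, both sums are empty. Otherwise we change $\tau_0$ by an element of $\Lambda$ so that $\gamma_0=0$. The two sums are then
$$
|\Lambda_0|\,\chi^e(d\delta_0)\quad\text{and}\quad|\Lambda_0|\,\chi^d(e\delta_0+\delta_1).
$$
They are equal, because $\delta_1\in\gamma^\perp=\ker\chi$ by Lemma \ref{fibre}(3).
\end{proof}

\section{Cohomology of the fixed loci}

\subsection{Preliminaries on point counts}

For an $R$-scheme $Y$ of finite type with an action of $\Gamma$, and a homomorphism $R\to k$ as above, put
$$
\#_\chi Y(k)=\frac1{|\Gamma|}\sum_{\delta\in\Gamma}\chi(\delta)\,\#\{y\in Y(\bar k)\mid\varphi y=\delta y\}\ \in\Q(\xi).
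$$
Point counts determine Hodge numbers, by a theorem of Katz \cite{Ka}. We need the version with characters, which is also used in \cite{GWZ1}, and we recall its proof.

\begin{lemma}\label{katz}
Let $X_\nu$ be finitely many smooth projective $R$-schemes with an action of $\Gamma$. Let $\chi_\nu$ be characters, and let $c_\nu$ and $j_\nu$ be integers. Suppose that $\sum_\nu c_\nu q^{j_\nu}\#_{\chi_\nu}X_\nu(k)=0$ for every homomorphism from $R$ to a finite field $k$. Then $\sum_\nu c_\nu(uv)^{j_\nu}E(X_\nu)_{\chi_\nu}=0$.
\end{lemma}

\begin{proof}
Choose a prime $\ell$, and embed the fraction field of $R$ in a finite extension $Q$ of $\Q_\ell$. The characters then take values in $Q$. By the Lefschetz trace formula, the hypothesis says that all Frobenius traces of the virtual lisse sheaf
$$
\sum_{\nu,i}(-1)^ic_\nu\,H^i(X_\nu,Q)_{\chi_\nu}(-j_\nu)
$$
on $\operatorname{Spec}R[1/\ell]$ vanish. By the theorems of Chebotarev and Brauer--Nesbitt, this virtual sheaf is zero. By Deligne's purity theorem, so is the part where $i+2j_\nu$ has a given value.

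Restrict this part to $\Gal(\bar Q/Q)$. The Hodge--Tate decomposition \cite{Fa} is functorial, so it gives
$$
H^i(X_\nu,Q)_\chi\otimes_Q\C_\ell\cong\bigoplus_bH^{i-b}(X_{\nu,Q},\Omega^b)_\chi\otimes_Q\C_\ell(-b).
$$
The multiplicities of Hodge--Tate weights are additive in exact sequences, and the assertion follows.
\end{proof}

\subsection{The mirror identity}

For $r=1$ the shift is half the codimension of $M_e^\gamma$. The next statement is then the refined Hausel--Thaddeus conjecture, proved in \cite{GWZ1} and by other methods in \cite{LW,MS}. The new cases are those with $r\geq2$.

\begin{proposition}\label{main}
Let $d$ and $e$ be prime to $n$, let $r\geq1$, and let $\zeta=\exp(2\pi i/r)$. For every $\gamma\in\Gamma$ and every character $\chi$ of $\Gamma$ with kernel $\gamma^\perp$,
$$
E\bigl(M_d^\zeta\bigr)_{\chi^e}=\sum_{f\geq0}(uv)^f\,E\bigl(M_e^{\zeta\gamma}(f)\bigr)_{\chi^d}.
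$$
\end{proposition}

\begin{proof}
Substitute Proposition \ref{volume} into Proposition \ref{fourier}. The shift vanishes on $M_d^\zeta$ by Lemma \ref{weights}, so for every $R\to k$ we obtain
$$
\#_{\chi^e}M_d^\zeta(k)=\sum_fq^f\,\#_{\chi^d}M_e^{\zeta\gamma}(f)(k).
$$
For each variety $Y$ in this formula, the Bia\l ynicki-Birula decomposition gives $\#_\psi Y(k)=\sum_jq^j\#_\psi Y_j(k)$ for every character $\psi$. The $Y_j$ are smooth and projective. We conclude by Lemma \ref{katz} and (\ref{bb}).
\end{proof}

Let $\cM_d$ be the moduli space of stable Higgs bundles of rank $n$ and degree $d$, with no condition on the determinant or the trace.

\begin{corollary}\label{degree}
For every character $\chi$ of $\Gamma$ we have $E(M_d^\zeta)_{\chi^e}=E(M_e^\zeta)_{\chi^d}$. The Hodge numbers of $H^*_c(M_d^\zeta)$ and of $H^*_c(\cM_d^\zeta)$ are the same for all $d$ prime to $n$.
\end{corollary}

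\begin{proof}
Choose $\gamma$ with $\chi=\langle\,\cdot\,,\gamma\rangle$, and let $e'$ be an inverse of $e$ modulo $n$. Apply Proposition \ref{main} to the triples $(d,e,\chi)$ and $(e,e,\chi^{de'})$. The right-hand sides coincide, which gives the first assertion. Summing over $\chi$ gives the assertion on $M_d^\zeta$.

Next, $\cM_d=(M_d\times T^*J)/\Gamma$, where $\Gamma$ acts freely on $J$ by translations. Since $\zeta$ acts trivially on $J$, we have $\cM_d^\zeta=\bigl(M_d^\zeta\times(T^*J)^\zeta\bigr)/\Gamma$. Translations act trivially on cohomology, so
$$
H_c^*(\cM_d^\zeta)=H_c^*(M_d^\zeta)^\Gamma\otimes H_c^*\bigl((T^*J)^\zeta\bigr).
$$
It remains to take $\chi=1$ in the first assertion.
\end{proof}

\section{Study of the real loci}

From now on $r=2$, and we write $\eps$ for the involution $(V,\theta)\mapsto(V,-\theta)$.

\subsection{The tangent space at a fixed point}

For $\gamma\in\Gamma$, let $m_\gamma$ be the order of $2\gamma$, and put
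$$
f_\gamma=\frac{n^2(g-1)}2\Bigl(1-\frac1{m_\gamma}\Bigr).
$$

\begin{lemma}\label{tangent}
At every point of $M_e^{\eps\gamma}$, the eigenvalues of $\eps\gamma$ are $2m_\gamma$-th roots of unity. The roots $1$ and $-1$ have multiplicity $(n^2/m_\gamma-1)(g-1)$, and each of the others has multiplicity $n^2(g-1)/m_\gamma$. In particular the shift is constant, equal to $f_\gamma$, and $M_e^{\eps\gamma}$ has pure dimension $N-2f_\gamma$.
\end{lemma}

\begin{proof}
At a fixed point there is an isomorphism $\psi\colon V\otimes\gamma\to V$ with $\psi\theta=-\theta\psi$. Let $o$ be the order of $\gamma$. By stability, $\psi^{2o}$ is a scalar. Pull $V$ back to the connected \'etale cyclic cover of degree $o$ that trivializes $\gamma$. There it splits into eigenbundles $W_\nu$ of $\psi$. The deck transformations multiply the eigenvalues by the $o$-th roots of unity, and $\theta$ sends $W_\nu$ to $W_{-\nu}\otimes K$.

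Let $H=\pm\mu_o=\mu_{2m_\gamma}$. The sum of the $W_\nu$ over a coset of $H$ descends to a direct summand of $(V,\theta)$. By stability only one coset occurs, and after rescaling $\psi$ it is $H$ itself. The rank and degree of $W_\nu$ depend only on the class of $\nu$ in $H/\mu_o$, a group of order at most two. Since $\mu_o$ acts transitively on $H/\{\pm1\}$, we have $\rk W_\nu+\rk W_{-\nu}=n/m_\gamma$.

For $\mu\in H$, let $U_\mu\subset\End V$ be the eigenbundle of conjugation by $\psi$. Its pullback is $\bigoplus_\nu\Hom(W_\nu,W_{\mu\nu})$. Hence $\rk U_\mu+\rk U_{-\mu}=n^2/m_\gamma$, and $\deg U_\mu$ depends only on the class of $\mu$ in $H/\mu_o$. As $\mu$ and $\mu^{-1}$ have the same class and $U_{\mu^{-1}}=U_\mu^*$, this degree is zero. Passing to trace-free endomorphisms removes a trivial summand from $U_1$. Call the resulting bundles $U^0_\mu$.

The tangent space is the first hypercohomology group of the complex
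$$
[\theta,\,\cdot\,]\colon\End_0V\to\End_0V\otimes K,
$$
whose other hypercohomology groups vanish by stability. The automorphism $\eps\gamma$ acts by conjugation by $\psi$ on the first term, and by its opposite on the second. So the eigenspace for $\mu$ comes from the subcomplex $U^0_\mu\to U^0_{-\mu}\otimes K$. By Riemann--Roch its dimension is $(g-1)(\rk U^0_\mu+\rk U^0_{-\mu})$, as claimed. Finally, exactly $m_\gamma-1$ elements of $H$ lie in the open upper half plane, which gives the shift.
\end{proof}

\subsection{The unitary groups}

A stable Higgs bundle is fixed by $\eps$ if and only if $V=V_1\oplus V_2$ with $\theta$ exchanging the summands. This decomposition is unique up to order. So $\cM_d^\eps$ is a disjoint union of open and closed subsets indexed by the unordered pairs $\{(s,d_1),(t,d_2)\}$ of ranks and degrees, with $s+t=n$ and $d_1+d_2=d$. These are the moduli spaces of $\mathrm U(s,t)$-Higgs bundles of \cite{BGG}, and $t=0$ gives the moduli space of stable bundles. In the same way, $M_d^\eps$ is the union of the $\mathrm{SU}(s,t)$ moduli spaces of total degree $d$.

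\begin{proposition}\label{real}
Let $\gamma\in\Gamma$, and let $\chi$ be a character with kernel $\gamma^\perp$. For all $i$ and $j$,
$$
h^{i,j}\bigl(H^{i+j}(M_d^\eps)_{\chi^e}\bigr)
=h^{i-f_\gamma,\,j-f_\gamma}\bigl(H^{i+j-2f_\gamma}(M_e^{\eps\gamma})_{\chi^d}\bigr).
$$
Moreover, if $ee'\equiv1$ modulo $n$, then
\begin{equation}\label{total}
E(M_d^\eps)=\sum_{\gamma\in\Gamma}(uv)^{f_\gamma}\,E\bigl(M_e^{\eps\gamma}\bigr)_{\langle\,\cdot\,,\gamma\rangle^{de'}} .
\end{equation}
\end{proposition}

\begin{proof}
Proposition \ref{main} and Lemma \ref{tangent} give $E(M_d^\eps)_{\chi^e}=(uv)^{f_\gamma}E(M_e^{\eps\gamma})_{\chi^d}$. Taking $\chi=\langle\,\cdot\,,\gamma\rangle^{e'}$ and summing over $\gamma$ yields (\ref{total}). The two varieties are smooth, of pure dimensions $N$ and $N-2f_\gamma$, and their cohomology is pure. So the first assertion follows from the same identity for $\chi^{-1}$ by Poincar\'e duality.
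\end{proof}

\begin{remark}
If $n$ is odd, then $M_e^{\eps\gamma}$ is the fixed locus of $\gamma$ in $M_e^\eps$. By Lemma \ref{tangent}, the age of $\gamma$ along it is $f_\gamma$. The right side of (\ref{total}) is then the usual stringy $E$-polynomial of the orbifold $[M_e^\eps/\Gamma]$, twisted by a power of the Weil pairing as in \cite{HT}. If $n$ is even, the elements $\gamma$ of order two contribute further components of full dimension $N$. These correspond to the disconnected real form of $\mathrm{PGL}_n$ with identity component $\mathrm{PU}(n/2,n/2)$ \cite{GR}.
\end{remark}

The next statement follows from Corollary \ref{degree} by Poincar\'e duality, since $M_d^\eps$ and $\cM_d^\eps$ have pure dimensions $N$ and $N+g$.

\begin{corollary}
The sum of the Hodge numbers $h^{i,j}$ of all the $\mathrm U(s,t)$ moduli spaces of total rank $n$ and total degree $d$ is the same for all $d$ prime to $n$. The same holds for $\mathrm{SU}(s,t)$.
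\end{corollary}

One cannot fix the signature in this statement: by Harder and Narasimhan \cite{HN}, the Betti numbers of the term $t=0$ depend on $d$ in general.

Hausel and Pauly \cite{HP} showed that $\Gamma$ acts trivially on the cohomology of $M_d$ in low degrees. Here is the analogue for the real groups, which does hold for each signature separately.

\begin{corollary}
Let $n$ be odd, with least prime factor $\ell$. Then $\Gamma$ acts trivially on $H^k(M_d^\eps)$ for $k<n^2(g-1)(1-1/\ell)$.
\end{corollary}

\begin{proof}
A nontrivial character can be written $\chi^e$ with $\ker\chi=\gamma^\perp$ and $\gamma\neq0$. By Proposition \ref{real} it occurs only in degrees at least $2f_\gamma$. Since $n$ is odd, $m_\gamma\geq\ell$.
\end{proof}

\begin{example}
Let $n=2$ and $d=e=1$. Besides the space of stable bundles, $M_1^\eps$ contains Hitchin's components for $\mathrm{SU}(1,1)$ \cite{Hi1}. For $\gamma\neq0$ we have $f_\gamma=0$, and $M_1^{\eps\gamma}/\Gamma$ parametrizes $\mathrm{PGL}_2(\mathbb R)$-Higgs bundles with first Stiefel--Whitney class $\gamma$. So the part of the cohomology of the $\mathrm{SU}(1,1)$ components on which $\Gamma$ acts nontrivially is carried on the mirror side by these non-orientable bundles, with no shift of degree.
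\end{example}

\begin{example}
Let $n$ be an odd prime and $\gamma\neq0$. By \cite[\S\S7--8]{HT}, $M_e^\gamma$ is the cotangent bundle of a torsor under the Prym variety of the \'etale cover defined by $\gamma$. The group $\Gamma$ acts on its cohomology through an isomorphism of $\Gamma/\gamma^\perp$ with the deck group. The locus $M_e^{\eps\gamma}$ is the zero section, and its $H^{1,0}$ contains each nontrivial character of the deck group $g-1$ times. Hence, for every nontrivial character $\chi$ of $\Gamma$ and every $d$ prime to $n$,
$$
E(M_d^\eps)_\chi=\frac{(uv)^{n(n-1)(g-1)/2}}{n}
\left[\bigl((1-u)(1-v)\bigr)^{(n-1)(g-1)}
-\left(\frac{(1-u^n)(1-v^n)}{(1-u)(1-v)}\right)^{g-1}\right].
$$
\end{example}

\begin{thebibliography}{GWZ2}

\bibitem[BNR]{BNR} A. Beauville, M. S. Narasimhan, S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. reine angew. Math. 398 (1989).

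\bibitem[BB]{BB} A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

\bibitem[BGG]{BGG} S. Bradlow, O. Garc\'ia-Prada, P. Gothen, \emph{Surface group representations and $\mathrm U(p,q)$-Higgs bundles}, J. Differential Geom. 64 (2003).

\bibitem[DL]{DL} J. Denef, F. Loeser, \emph{Motivic integration, quotient singularities and the McKay correspondence}, Compositio Math. 131 (2002).

\bibitem[Fa]{Fa} G. Faltings, \emph{$p$-adic Hodge theory}, J. Amer. Math. Soc. 1 (1988).

\bibitem[GH]{GH} O. Garc\'ia-Prada, J. Heinloth, \emph{The $y$-genus of the moduli space of $\mathrm{PGL}_n$-Higgs bundles on a curve (for degree coprime to $n$)}, Duke Math. J. 162 (2013).

\bibitem[GR]{GR} O. Garc\'ia-Prada, S. Ramanan, \emph{Involutions and higher order automorphisms of Higgs bundle moduli spaces}, Proc. London Math. Soc. 119 (2019).

\bibitem[Go]{Go} P. Gothen, \emph{Topology of $\mathrm U(2,1)$ representation spaces}, Bull. London Math. Soc. 34 (2002).

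\bibitem[GWZ1]{GWZ1} M. Groechenig, D. Wyss, P. Ziegler, \emph{Mirror symmetry for moduli spaces of Higgs bundles via $p$-adic integration}, Invent. Math. 221 (2020).

\bibitem[GWZ2]{GWZ2} M. Groechenig, D. Wyss, P. Ziegler, \emph{Geometric stabilisation via $p$-adic integration}, J. Amer. Math. Soc. 33 (2020).

\bibitem[HN]{HN} G. Harder, M. S. Narasimhan, \emph{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. 212 (1975).

\bibitem[HP]{HP} T. Hausel, C. Pauly, \emph{Prym varieties of spectral covers}, Geom. Topol. 16 (2012).

\bibitem[HT]{HT} T. Hausel, M. Thaddeus, \emph{Mirror symmetry, Langlands duality, and the Hitchin system}, Invent. Math. 153 (2003).

\bibitem[Hi1]{Hi1} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987).

\bibitem[Hi2]{Hi2} N. Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. 54 (1987).

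\bibitem[Ka]{Ka} N. Katz, appendix to T. Hausel, F. Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, Invent. Math. 174 (2008).

\bibitem[LW]{LW} F. Loeser, D. Wyss, \emph{Motivic integration on the Hitchin fibration}, Algebr. Geom. 8 (2021).

\bibitem[MS]{MS} D. Maulik, J. Shen, \emph{Endoscopic decompositions and the Hausel--Thaddeus conjecture}, Forum Math. Pi 9 (2021).

\bibitem[Mi]{Mi} J. S. Milne, \emph{Arithmetic duality theorems}, second edition, 2006.

\bibitem[Mu]{Mu} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Ni]{Ni} N. Nitsure, \emph{Moduli space of semistable pairs on a curve}, Proc. London Math. Soc. 62 (1991).

\bibitem[PR]{PR} B. Poonen, E. Rains, \emph{Random maximal isotropic subspaces and Selmer groups}, J. Amer. Math. Soc. 25 (2012).

\end{thebibliography}

\end{document}
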